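\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The slope of double cover fibrations]{A short proof of the sharp bound for the slope of double cover fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a relatively minimal fibered surface of genus $g$ whose general fiber maps two-to-one onto a curve of genus $\gamma$. For $g>4\gamma+1$, Cornalba and Stoppino proved that its slope is at least $4(g-1)/(g-\gamma)$, and determined when equality holds. We give a shorter proof of both statements, which also covers their results for $g=4\gamma+1$. Intersection numbers are computed on the covering surface rather than on the quotient, so that the bound is obtained without the canonical resolution and without any study of the singularities of the branch curve.
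\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

We work over $\mathbb C$. By a \emph{fibration} we mean a surjective morphism $f\colon X\to B$ with connected fibers, where $X$ is a smooth projective surface and $B$ a smooth projective curve of genus $b$. We write $F$ for a general fiber and $g$ for its genus. Curves contained in fibers are called \emph{vertical}. The fibration is \emph{relatively minimal} if it has no vertical $(-1)$-curve, and \emph{semistable} if moreover its fibers are reduced and nodal. It is \emph{locally trivial} if its fibers are all smooth and isomorphic to each other. Numerical equivalence is denoted by $\equiv$.

\subsubsection*{Relative invariants}

Put $K_f=K_X-f^*K_B$ and
$$
\chi_f=\deg f_*\mathcal O(K_f)=\chi(\mathcal O_X)-(g-1)(b-1).
$$
We shall use the following textbook facts (see \cite{BHPV}, Chapters III--V). In the first three, $f$ is relatively minimal and $g\geq 1$.

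\begin{itemize}
\item[(a)] $K_f\cdot C\geq 0$ for every vertical curve $C$. A birational map over $B$ from $X$ to a relatively minimal fibration is an isomorphism.
\item[(b)] $\chi_f\geq 0$. Equality holds if and only if either $f$ is locally trivial, or $g=1$ and all singular fibers are multiples of smooth curves. In these cases $K_f^2=0$.
\item[(c)] (Canonical bundle formula.) If $g=1$ and the multiple fibers have multiplicities $m_i$, then $K_f\equiv\bigl(\chi_f+\sum(1-1/m_i)\bigr)F$.
\item[(d)] (Index theorem.) On any fibration, a divisor $D$ with $D\cdot F=0$ satisfies $D^2\leq 0$, with equality if and only if $D\equiv cF$ for some $c\in\mathbb Q$.
\end{itemize}

\subsubsection*{Slope}

The \emph{slope} of a relatively minimal fibration with $\chi_f\neq 0$ is $K_f^2/\chi_f$. The \emph{slope inequality} of Xiao and Cornalba--Harris \cite{X,CH,S} states that every relatively minimal fibration of genus $g\geq 2$ satisfies
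\begin{equation}\label{slope}
K_f^2\geq\frac{4(g-1)}{g}\,\chi_f .
\end{equation}
If equality holds and $\chi_f\neq0$, the general fiber is hyperelliptic \cite{K,S}.

\subsubsection*{Double covers}

Suppose now that $F$ is a double cover of a curve of genus $\gamma$. Barja \cite{BPhD} conjectured that, for $g\geq 4\gamma+1$ and when the covering involution extends to $X$, the denominator $g$ in \eqref{slope} can be lowered to $g-\gamma$. He treated $\gamma=1$ in \cite{B}, and weaker bounds for general $\gamma$ were found by Barja and Zucconi \cite{BZ}. The conjecture was proved by Cornalba and Stoppino \cite{CS}. Later Enokizono \cite{E} extended their theorem to cyclic covers, and Lu and Zuo \cite{LZ} expressed the invariants of $f$ through singularity indices of the branch curve.

The arguments of \cite{CS,E,LZ} follow a common plan. One replaces $X$ with a singular double cover of a relatively minimal fibration $\alpha\colon Y\to B$ of genus $\gamma$, and estimates the invariants of this cover by intersection theory on $Y$. One then returns to $X$ through the canonical resolution, computing how each blow-up changes the two invariants.

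In this paper we prove the results of \cite{CS} (Theorems \ref{main} and \ref{border}) without this detour. Let $K$ and $P$ be the pull-backs of $K_f$ and $K_\alpha$ to a common model. For $\gamma\geq1$ the bound is the sum of the two inequalities
$$
K_f^2-4\chi_f\geq K\cdot P-8\chi_\alpha,\qquad
K\cdot P\geq\frac{\gamma-1}{g-1}K_f^2+\frac{2(g-1)}{\gamma}\chi_\alpha .
$$
The first comes from Riemann--Roch and the fact that $K_f$ is non-negative on vertical curves. The second comes from squaring one divisor of degree zero on the fibers and applying \eqref{slope} to $\alpha$; for $\gamma=1$ it is immediate from (c). Thus the index theorem and the slope inequality remain the basic tools, as in \cite{CS}. We no longer need the invariants of the singular cover, the formulas for the canonical resolution, or Barja's theorem, which \cite{CS} quotes for $\gamma=1$.

Several of the ingredients are borrowed. Formula \eqref{lef} is the holomorphic fixed point formula, familiar from the study of surfaces with an involution \cite{DMP}, and we derive it as in \cite[Proposition 3]{R}. A comparison of $K_f^2-4\chi_f$ with the invariants of $\alpha$, obtained by canonical resolution, appears in \cite[\S2]{BZ} in an argument credited to Konno. The divisor that we square is the counterpart on the cover of one used on $Y$ in \cite[\S4]{LZ}, and (c) is used for $\gamma=1$ in \cite{E} as well. What is new is to apply the index theorem to $K_f$ itself, so that relative minimality takes care of all the correction terms at once.

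In section \ref{glue} we extend the involution from the general fiber to the surface. In section \ref{quot} we compare $f$ with its quotient. The bound and the description of the extremal fibrations are proved in section \ref{bound}, and section \ref{examples} recalls Barja's examples, which show sharpness.

\section{Double fibrations and global involutions}\label{glue}

We keep the terminology of \cite{CS}.

\begin{definition}
A relatively minimal fibration $f\colon X\to B$ of genus $g\geq2$ is a \emph{double fibration of type $(g,\gamma)$} if its general fiber has an involution with quotient of genus $\gamma$. It is a \emph{double cover fibration of type $(g,\gamma)$} if it comes with an involution of $X$ over $B$ which induces such an involution on the general fiber.
\end{definition}

The inequality in the next lemma is a case of the Castelnuovo--Severi inequality, and the borderline statement is due to \cite{CS}. Both follow from a count of differentials of a classical kind.

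\begin{lemma}\label{unique}
Let $\gamma\geq1$, and let $F$ be a smooth curve of genus $g\geq 4\gamma+1$ with distinct involutions $\iota_1,\iota_2$ whose quotients have genus $\gamma$. Then $g=4\gamma+1$, and both quotients are double covers of $\mathbb P^1$.
\end{lemma}

\begin{proof}
The holomorphic $1$-forms which are anti-invariant under both involutions make up a space $V$ of dimension at least $g-2\gamma$. They are invariant under $\sigma=\iota_1\iota_2$, so the genus $h$ of $F/\langle\sigma\rangle$ is at least $\dim V$. If $n\geq2$ is the order of $\sigma$, Hurwitz's formula gives
$$
g-1\geq n(h-1)\geq 2(g-2\gamma-1).
$$
Hence $g=4\gamma+1$, $n=2$ and $h=\dim V$. So $\langle\iota_1,\iota_2\rangle$ has order $4$, and a form invariant under this group lies in $V$ and therefore vanishes. This means that $F/\langle\iota_1,\iota_2\rangle\cong\mathbb P^1$.
\end{proof}

It is well known that uniqueness makes the involution global (cf. \cite{BN}).

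\begin{lemma}\label{global}
Let $f$ be a double fibration of type $(g,\gamma)$. If some smooth fiber has at most one involution with quotient of genus $\gamma$, then $f$ is a double cover fibration of type $(g,\gamma)$.
\end{lemma}

\begin{proof}
Over the open set $U\subseteq B$ where the fibers are smooth, the scheme of automorphisms of the fibers is finite and unramified \cite[Theorem 1.11]{DM}. Its components dominating $U$ thus form an \'etale covering of $U$, on which the order of an automorphism and the genus of its quotient are locally constant. Let $I\to U$ be the part of this covering which parametrizes involutions with quotient of genus $\gamma$. It is non-empty, so by hypothesis it has degree one. We get an involution of $f^{-1}(U)$, which extends to $X$ by (a).
\end{proof}

\section{Comparison with the quotient fibration}\label{quot}

Let $f\colon X\to B$ be a double cover fibration of type $(g,\gamma)$, with $\gamma\geq1$. Let $\beta\colon\widetilde X\to X$ be the blow-up of the $k$ isolated fixed points of the involution. The quotient $\widetilde Y$ of $\widetilde X$ is smooth, and we let $\alpha\colon Y\to B$ be its relatively minimal model, with general fiber $\Gamma$.
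$$
\xymatrix{
\widetilde X\ar[d]_\beta\ar[r]^\pi&\widetilde Y\ar[r]^\rho&Y\ar[d]^\alpha\\
X\ar[rr]^f&&B
}
$$
We have $K_{\widetilde Y}=\rho^*K_Y+\Delta_\rho$, where $\Delta_\rho$ is an effective divisor whose support is the exceptional locus of $\rho$. Set
$$
\varphi=\rho\circ\pi,\qquad K=\beta^*K_f,\qquad P=\varphi^*K_\alpha,\qquad \epsilon=k+K\cdot\pi^*\Delta_\rho .
$$
Since $\pi^*\Delta_\rho$ is effective and vertical, (a) shows that $\epsilon\geq0$.

\begin{lemma}\label{key}
$K_f^2-4\chi_f=K\cdot P-8\chi_\alpha+\epsilon$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor of $\beta$ and $T$ the ramification curve of $\pi$. Write $\pi_*\mathcal O_{\widetilde X}=\mathcal O_{\widetilde Y}\oplus\mathcal O_{\widetilde Y}(-L)$, so that $T\equiv\pi^*L$ and $K_{\widetilde X}\equiv\pi^*K_{\widetilde Y}+T$. By Riemann--Roch,
$$
\chi(\mathcal O_{\widetilde X})-2\chi(\mathcal O_{\widetilde Y})=\tfrac12(K_{\widetilde Y}+L)\cdot L=\tfrac14K_{\widetilde X}\cdot T .
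$$
Here $K_{\widetilde X}\equiv K+E+2(b-1)F$. We have $E\cdot T=-k$, because $E$ is a union of connected components of the smooth curve $T$, and $F\cdot T=2(g-1)-4(\gamma-1)$ by Hurwitz's formula. Therefore
\begin{equation}\label{lef}
4\chi_f-8\chi_\alpha=K\cdot T-k .
\end{equation}
Now substitute $T\equiv K+E-P-\pi^*\Delta_\rho$ and use $K\cdot E=0$.
\end{proof}

This is all that the bound requires. The rest of the section identifies the meaning of $\epsilon=0$, for use in the extremal case.

\begin{definition}
A reduced curve $R$ on a smooth surface $Y$ has \emph{negligible singularities} if it can be made smooth by repeating the following operation: blow up a point of multiplicity $2$ or $3$, and replace the curve with its total transform minus twice the exceptional curve.
\end{definition}

This is the condition used in \cite{CS}. It amounts to the existence of a composition of blow-ups $\tau\colon Y'\to Y$ such that the divisor $\tau^*R-2\Delta_\tau$ is a smooth curve. Indeed, the direct images of such a curve on the intermediate surfaces are reduced and effective, while blowing up a point of multiplicity $m$ gives the exceptional curve the coefficient $m-2$.

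Let $\widetilde R$ be the branch curve of $\pi$, and let $\widetilde X\to\overline X\to Y$ be the Stein factorization of $\varphi$. Then $\overline X\to Y$ is a normal double cover with branch curve $R=\rho_*\widetilde R$.

\begin{lemma}\label{zero}
We have $\epsilon=0$ if and only if $R$ has negligible singularities and $X$ is the minimal desingularization of $\overline X$. In this case $2K\equiv\varphi^*(2K_\alpha+R)$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon=0$. Then $\widetilde X=X$, and $K$ has degree zero on every component of $\pi^*\Delta_\rho$. The divisor $N=\widetilde R-\rho^*R+2\Delta_\rho$ is $\rho$-exceptional, and
$$
2K\equiv\pi^*(2\rho^*K_\alpha+2\Delta_\rho+\widetilde R)=\varphi^*(2K_\alpha+R)+\pi^*N .
$$
Intersecting with $\pi^*N$ gives $N^2=0$. As the exceptional locus is negative definite, $N=0$. This proves the formula for $2K$, and shows that $\rho^*R-2\Delta_\rho=\widetilde R$ is smooth, so that $R$ has negligible singularities. The desingularization $X\to\overline X$ is minimal because it only contracts vertical curves.

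For the converse, choose $\tau\colon Y'\to Y$ with $R'=\tau^*R-2\Delta_\tau$ smooth. The normalization $X'$ of $Y'$ in the function field of $X$ is a double cover branched along $R'$. So $X'$ is smooth, and $2K_{X'}$ is the pull-back of $2K_{Y'}+R'=\tau^*(2K_Y+R)$. In particular $X'\to\overline X$ contracts no $(-1)$-curve, whence $X'=X$. Then $k=0$ because the quotient $Y'$ is smooth, and $K\cdot\pi^*\Delta_\rho=0$ because $2K$ is pulled back from $Y$.
\end{proof}

\section{The bound}\label{bound}

\begin{theorem}[Cornalba--Stoppino]\label{main}
Every double fibration $f\colon X\to B$ of type $(g,\gamma)$ with $g>4\gamma+1$ satisfies
\begin{equation}\label{ine}
K_f^2\geq4\,\frac{g-1}{g-\gamma}\,\chi_f .
\end{equation}
For $\gamma\geq1$, this is an equality precisely when $X$ is, over $B$, the minimal desingularization of a double cover $\overline X\to Y$ of a genus $\gamma$ fibration $\alpha\colon Y\to B$, with branch curve $R$, such that:
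\begin{enumerate}
\item[(i)] $R$ has negligible singularities;
\item[(ii)] $\alpha$ is locally trivial;
\item[(iii)] if $\gamma>1$, then $R\equiv xK_\alpha+y\Gamma$ for some $x,y\in\mathbb Q$, where $\Gamma$ is a fiber of $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\gamma=0$, \eqref{ine} is \eqref{slope}. Let $\gamma\geq1$. By Lemmas \ref{unique} and \ref{global}, $f$ is a double cover fibration, so section \ref{quot} applies. Put
$$
\delta=K\cdot P-\frac{\gamma-1}{g-1}K_f^2-\frac{2(g-1)}{\gamma}\chi_\alpha .
$$
Lemma \ref{key} then reads
\begin{equation}\label{defect}
\frac{g-\gamma}{g-1}K_f^2-4\chi_f=\frac{2(g-4\gamma-1)}{\gamma}\,\chi_\alpha+\delta+\epsilon .
\end{equation}
As $\chi_\alpha$ and $\epsilon$ are non-negative, it is enough to show that $\delta\geq0$. If $\gamma=1$, applying (c) to $\alpha$ gives
\begin{equation}\label{one}
\delta=2(g-1)\sum\left(1-\frac1{m_i}\right)\geq0 .
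\end{equation}
If $\gamma>1$, let $D=(g-1)P-2(\gamma-1)K$. Since $P\cdot F=4(\gamma-1)$ and $K\cdot F=2(g-1)$, we have $D\cdot F=0$. Expanding $D^2$, with $P^2=2K_\alpha^2$, we find
\begin{equation}\label{two}
\delta=\frac{-D^2}{4(g-1)(\gamma-1)}+\frac{g-1}{2(\gamma-1)}\left(K_\alpha^2-\frac{4(\gamma-1)}{\gamma}\chi_\alpha\right).
\end{equation}
The two summands are non-negative by (d) and \eqref{slope}. This proves \eqref{ine}.

We turn to the extremal case. If a double cover as in the statement is given, then by (a) its sheet interchange is an involution of $X$, from which section \ref{quot} recovers the given $Y$, $\overline X$ and $R$. So for both implications we may keep our notation. By \eqref{defect}, equality in \eqref{ine} means that $\epsilon=\chi_\alpha=\delta=0$. By Lemma \ref{zero}, $\epsilon=0$ means that (i) holds and $X$ is the minimal desingularization of $\overline X$. Assuming this, we must show that $\chi_\alpha=\delta=0$ is equivalent to (ii) and (iii).

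If $\gamma=1$, then by \eqref{one} $\delta=0$ says that $\alpha$ has no multiple fibers, and we conclude by (b). If $\gamma>1$, then $\chi_\alpha=0$ is equivalent to (ii), and implies $K_\alpha^2=0$. Granting (ii), by \eqref{two} and (d) we have $\delta=0$ if and only if $D$ is numerically a multiple of $F=\varphi^*\Gamma$. Lemma \ref{zero} gives
$$
D\equiv\varphi^*\bigl((g-2\gamma+1)K_\alpha-(\gamma-1)R\bigr).
$$
If $D\equiv cF$, pushing forward to $Y$ yields (iii). Conversely, (iii) gives $D\equiv aP+cF$ for some $a,c\in\mathbb Q$, and $D\cdot F=0$ forces $a=0$.
\end{proof}

Formulas \eqref{defect}--\eqref{two} hold for every double cover fibration with $\gamma\geq1$, so the borderline case of \cite{CS} follows as well. In its statement, curves of genus one count as hyperelliptic.

\begin{theorem}[Cornalba--Stoppino]\label{border}
A double fibration $f$ of type $(4\gamma+1,\gamma)$ satisfies \eqref{ine} under any one of the following hypotheses:
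\begin{enumerate}
\item it is a double cover fibration of that type;
\item some smooth fiber has an involution with non-hyperelliptic quotient of genus $\gamma$;
\item it is semistable.
\end{enumerate}
If equality holds, the quotient fibration $\alpha$, formed after a base change in case {\rm(3)}, is locally trivial, or has hyperelliptic general fiber and slope $4(\gamma-1)/\gamma$.
\end{theorem}

\begin{proof}
In case (1) the right-hand side of \eqref{defect} is $\delta+\epsilon\geq0$. Case (2) reduces to (1) by Lemmas \ref{unique} and \ref{global}. In case (3), pull $f$ back to the smooth completion of a component of the curve $I$ in the proof of Lemma \ref{global}. The minimal desingularization is a double cover fibration. By semistability its relative canonical divisor is the pull-back of $K_f$, and both invariants are multiplied by the degree of the base change. So we are again in case (1).

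Equality forces $\delta=0$. For $\gamma>1$, \eqref{two} shows that the slope inequality for $\alpha$ is an equality, and the claim follows from (b) and the result recalled after \eqref{slope}. For $\gamma=1$, \eqref{one} shows that $\alpha$ has no multiple fibers, so either it is locally trivial or $\chi_\alpha>0=K_\alpha^2$.
\end{proof}

\section{Examples}\label{examples}

The two constructions below are Barja's (\cite{BPhD}; see also \cite[\S4]{CS}). The first shows that \eqref{ine} is sharp. The second shows, through \eqref{defect}, why the threshold $4\gamma+1$ appears.

\begin{example}\label{first}
Let $g\geq\max(2,4\gamma+1)$, and let $Y=B\times\Gamma$, with $\Gamma$ of genus $\gamma$. Call $H_1$ and $H_2$ fibers of the projections to $B$ and $\Gamma$. For large $n$, put $L=nH_1+(g-2\gamma+1)H_2$ and take the double cover $X\to Y$ defined by $L$ and a smooth member of the very ample system $|2L|$. It is a double cover fibration of type $(g,\gamma)$ over $B$, and $K_f$ is numerically the pull-back of $nH_1+(g-1)H_2$. Hence
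$$
K_f^2=4n(g-1),\qquad\chi_f=\tfrac12(K_\alpha+L)\cdot L=n(g-\gamma),
$$
and the slope is $4(g-1)/(g-\gamma)$.
\end{example}

\begin{example}
Let $\gamma>1$, and take for $\alpha\colon Y\to B$ a fibration of type $(\gamma,0)$ from Example \ref{first}. Thus $Y$ is a double cover of $B\times\mathbb P^1$, with $\chi_\alpha>0$ and slope $4(\gamma-1)/\gamma$. For $m\geq1$, let $R\subset Y$ be the pull-back of a general member of $|2nH_1+2mH_2|$. It is smooth and even, and numerically a rational combination of $K_\alpha$ and a fiber of $\alpha$. A double cover of $Y$ branched along $R$ is a double cover fibration of type $(g,\gamma)$, where $g=2\gamma+2m-1$. Here $\epsilon=0$ and both summands of \eqref{two} vanish, so that
$$
\frac{g-\gamma}{g-1}K_f^2-4\chi_f=\frac{2(g-4\gamma-1)}{\gamma}\,\chi_\alpha .
$$
For $m=\gamma+1$ we have $g=4\gamma+1$, and the bound is attained although $\alpha$ is not locally trivial. For $m\leq\gamma$ we have $g<4\gamma$, and \eqref{ine} fails.
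\end{example}

\begin{thebibliography}{99}

\bibitem{BPhD} M. A. Barja, \emph{On the slope and geography of fibred surfaces and threefolds}, Ph.D. thesis, Universitat de Barcelona, 1998.

\bibitem{B} M. A. Barja, \emph{On the slope of bielliptic fibrations}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1899--1906.

\bibitem{BN} M. A. Barja and J. C. Naranjo, \emph{Extension of maps defined on many fibres}, Collect. Math. \textbf{49} (1998), 227--238.

\bibitem{BZ} M. A. Barja and F. Zucconi, \emph{On the slope of fibred surfaces}, Nagoya Math. J. \textbf{164} (2001), 103--131; arXiv:math/9901129.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, Berlin, 2004.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

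\bibitem{CS} M. Cornalba and L. Stoppino, \emph{A sharp bound for the slope of double cover fibrations}, Michigan Math. J. \textbf{56} (2008), 551--561; arXiv:math/0510144.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969), 75--109.

\bibitem{DMP} I. Dolgachev, M. Mendes Lopes and R. Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. \textbf{132} (2002), 349--363; arXiv:math/0011087.

\bibitem{E} M. Enokizono, \emph{Slopes of fibered surfaces with a finite cyclic automorphism}, Michigan Math. J. \textbf{66} (2017), 125--154; arXiv:1504.04106.

\bibitem{K} K. Konno, \emph{Nonhyperelliptic fibrations of small genus and certain irregular canonical surfaces}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 575--595.

\bibitem{LZ} X. Lu and K. Zuo, \emph{On the slope conjecture of Barja and Stoppino for fibred surfaces}, arXiv:1504.06276.

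\bibitem{R} C. Rito, \emph{Involutions on surfaces with $p_g=q=1$}, arXiv:0805.4513.

\bibitem{S} L. Stoppino, \emph{Slope inequalities for fibred surfaces via GIT}, Osaka J. Math. \textbf{45} (2008), 1027--1041.

\bibitem{X} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
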